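\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PR}{\mathrm{Pr}}

\begin{document}

\title{Universal expansion of ultracold atoms in a disordered potential under light scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time dynamics of an atom that moves in a disordered potential and receives recoil kicks from scattered photons, as described by a Lindblad master equation. We prove that any nonzero scattering rate eventually erases the effect of the potential. For every bounded smooth potential, in any dimension and with arbitrary time dependence, the evolution approaches the potential-free one in diamond norm at a power-law rate. For Gaussian correlated, speckle and bichromatic disorder in $d\le3$ dimensions, the participation ratio is asymptotic to an explicit, disorder-independent multiple of $t^{3d/2}$, both almost surely and on average. In a waveguide it equals $\sqrt{8\pi\dot E/(3m)}\,t^{3/2}$ to leading order, where $\dot E$ is the recoil heating rate. The linear growth seen in earlier simulations is therefore a transient.
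\end{abstract}

\maketitle

\section{Introduction}

Anderson localization \cite{Anderson} can be imaged directly by letting ultracold atoms expand in an optical speckle field \cite{Billy} or a bichromatic lattice \cite{Roati}. The effect depends on interference, and so it is vulnerable to any process that records the position of an atom. The scattering of a photon is the simplest such process.

Nowak, Kinnunen, Holland and Schlagheck \cite{NKHS} simulated a Lindblad equation for this situation in a disordered waveguide. They found that weak scattering is enough to delocalize the atom. Over the simulated times the participation ratio grew linearly, with a slope proportional to the square root of the heating rate. At strong scattering the expansion became superballistic. These observations leave open what the asymptotic law is, and whether it retains any trace of the disorder.

Several related problems are understood. Without a static potential the master equation is solvable, and the variance of the position grows as $t^3$ \cite{JK,FLM,HKOS}. On a lattice, where the velocity is bounded, disorder and noise together produce diffusion. This was proved by Schenker \cite{Schenker} and by Fr\"ohlich and Schenker \cite{FS}, and it also appears in the discretized simulations of Gurarie \cite{Gurarie}. In the continuum, the closest result that we know is due to Clark and Maes \cite{CM}. They treated a randomly kicked \emph{classical} particle in a one-dimensional potential that is periodic and reflection symmetric, and showed that its rescaled trajectory converges in distribution to an integrated Brownian motion. For a quantum particle in a Dirac comb, Clark \cite{Clark} found in an adiabatic limit that Bragg reflections reduce the spreading to $t^{5/4}$. A bounded heating rate thus need not make a potential irrelevant.

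Here we prove that smooth bounded potentials do become irrelevant, and that they do so at the level of the whole quantum state. The proof uses no periodicity, symmetry, mixing or smallness of the potential, and it covers all dimensions. We then deduce the exact growth law of the participation ratio for the model of Ref.~\cite{NKHS}. The main input is that the entropy of the atom can grow only logarithmically, which limits the coherence on which a potential can act. Entropy bounds of this kind go back to Nash \cite{Nash} and have been used for random walks in random environments \cite{BDKY,Toth}. We combine such a bound with a version of the corrector method of homogenization theory \cite{KLO}.

Section~\ref{sec:model} defines the model and states the results. The disorder-free master equation is analyzed in Section~\ref{sec:free}, and the entropy bound is derived in Section~\ref{sec:entropy}. In Section~\ref{sec:bounded} we combine the two to treat bounded potentials. Section~\ref{sec:disorder} applies the result to the expansion in disorder.

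\section{Wave packet expansion under photon recoil}
\label{sec:model}

In units with $\hbar=m=1$, the density matrix on $L^2(\mathbb R^d)$ obeys
\begin{equation}
\dot\rho=-i\Big[\frac{p^2}{2}+V(x,t),\rho\Big]
+\gamma\int\mu(dq)\big(e^{iq\cdot x}\rho\,e^{-iq\cdot x}-\rho\big).
\label{master}
\end{equation}
The rate $\gamma>0$ is arbitrary. The recoil distribution $\mu$ is a symmetric probability measure with compact support, whose characteristic function satisfies
\begin{equation}
|\hat\mu(y)|\le C(1+|y|)^{-\alpha}
\label{decay}
\end{equation}
for some $0<\alpha<1$. This includes the uniform distribution on $[-k,k]$ used in Ref.~\cite{NKHS}, and isotropic emission in three dimensions. Condition (\ref{decay}) implies that $|\hat\mu(y)|<1$ for $y\neq0$ and that the matrix $\Sigma=\gamma\int qq^{T}\mu(dq)$ is positive definite. Consequently
\begin{equation}
1-\hat\mu(y)\ge c\min(1,|y|^2).
\label{coercive}
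\end{equation}
Throughout, $C$ and $c$ are positive constants that depend only on $d$, $\gamma$ and $\mu$. In Section~\ref{sec:disorder} they may also depend on the initial state.

We write the solution as $\rho_t=\Phi^V_t\rho_0$, and put $P_t=\Phi^0_t$ and $V_t=V(\cdot,t)$. The map $\Phi^V_t$ is an average of unitary conjugations. It is therefore a contraction both in the trace norm $\|\cdot\|_1$ and in the operator norm $\|\cdot\|$. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$.

The diamond norm $\|\Phi^V_t-P_t\|_\diamond$ is the supremum of $\|\Phi^V_t\rho-P_t\rho\|_1$ over all pure states $\rho$ of the atom and a passive reference system of any finite dimension. In Sections~\ref{sec:free}--\ref{sec:bounded} operators may also act on this reference. None of the estimates depends on its dimension.

\begin{theorem}\label{thm1}
Let $d\ge1$ and $M\ge1$. Suppose that $V$ is real, and that $V$ and its spatial derivatives up to order $d+3$ are continuous in $(x,t)$ and bounded by $M$. Then, for all $t\ge2$,
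\begin{equation}
\|\Phi^V_t-P_t\|_\diamond\le C M^{5/2}\,t^{-1/18}(\ln t)^{3/2}.
\end{equation}
\end{theorem}

At late times, no choice of initial state and final measurement can therefore tell whether the potential was present.

As in Ref.~\cite{NKHS}, we quantify the expansion by the rms width $\Delta x$ and by the participation ratio
\begin{equation}
\PR(t)=\Big(\int n_t(x)^2\,dx\Big)^{-1},\qquad n_t(x)=\rho_t(x,x).
\end{equation}
We consider static random potentials that satisfy
\begin{equation}
\sup_{n\in\mathbb Z^d}\overline{\|V\|_{C^{d+3}(n+[0,1]^d)}^{\,j}}<\infty
\qquad\text{for all }j\ge1,
\label{disorder}
\end{equation}
where the overline is the disorder average. Such potentials may be unbounded. Examples are the Gaussian correlated potential of Ref.~\cite{NKHS}, band-limited speckle fields and bichromatic lattices, all of arbitrary strength.

\begin{theorem}\label{thm2}
Let $d\le3$, let $V$ satisfy (\ref{disorder}), and let $\rho_0$ be a fixed state with $\langle|x|^4+|p|^4\rangle<\infty$. Then, almost surely as $t\to\infty$, we have $\|\rho_t-P_t\rho_0\|_1=O(t^{-1/20})$ and
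\begin{align}
\PR(t)&=\Big(\frac{4\pi}{3}\Big)^{d/2}\sqrt{\det\Sigma}\;t^{3d/2}
\big[1+O(t^{-(4-d)/160})\big],\label{prlaw}\\
(\Delta x)^2&=\frac{\operatorname{tr}\Sigma}{3}\,t^3\big[1+O(t^{-1/40})\big].\label{rmslaw}
\end{align}
Equations (\ref{prlaw}) and (\ref{rmslaw}) also hold for the disorder averages of $\PR$ and $(\Delta x)^2$, and for the same quantities computed from the averaged density $\overline{n_t}$.
\end{theorem}

For the waveguide of Ref.~\cite{NKHS}, the heating rate in physical units is $\dot E=\gamma\hbar^2k^2/(6m)$. Equation (\ref{prlaw}) then reads
\begin{equation}
\PR(t)\sim\sqrt{\frac{8\pi\dot E}{3m}}\;t^{3/2}.
\label{physical}
\end{equation}

\section{Master equation without disorder}
\label{sec:free}

For $z=(a,b)\in\mathbb R^{2d}$, let $\W_z$ be conjugation by $e^{i(b\cdot x-a\cdot p)}$. Its adjoint $\W_z^*$ replaces $(x,p)$ by $(x+a,p+b)$ in an observable. The generators of these displacements are
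\[
\partial_{x_j}X=i[p_j,X],\qquad \partial_{p_j}X=-i[x_j,X].
\]
Equation (\ref{master}) describes independent kicks $q_i$ with law $\mu$ at the times $t_i$ of a Poisson process of rate $\gamma$. The accumulated displacement is
\[
Z_t=(Y_t,K_t)=\sum_{t_i\le t}\big((t-t_i)q_i,\;q_i\big).
\]
Using Galilean covariance to move all kicks to the final time, we obtain
\begin{equation}
\Phi^V_t=\E\big[\W_{Z_t}\,\U^Y_t\big].
\label{unravel}
\end{equation}
Here $\U_t^Y$ is the unitary evolution, without kicks, in the potential $V(x+Y_s,s)$. In particular $P_t=\int\nu_t(dz)\,\W_z\,\U_t$, where $\nu_t$ is the law of $Z_t$ and $\U_t$ is conjugation by $U_t=e^{-itp^2/2}$.

Let $G_t$ be the centered Gaussian density with the covariance of $Z_t$. It scales as
\[
G_t(a,b)=t^{-2d}G_1(t^{-3/2}a,\,t^{-1/2}b),
\]
and its $a$-marginal has covariance $\Sigma t^3/3$. We need the following form of the local central limit theorem.

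\begin{lemma}\label{clt}
For $t\ge1$ there is a real Schwartz function $f_t$ such that $\|\nu_t-f_t\|_{\rm TV}\le Ce^{-ct}$, $\sup|f_t|\le Ct^{-2d}$ and
\begin{equation}
\|\partial_a^\beta\partial_b^{\beta'}(f_t-G_t)\|_{L^1}\le Ct^{-1-(3|\beta|+|\beta'|)/2},
\qquad |\beta|+|\beta'|\le2 .
\label{ft}
\end{equation}
Its Fourier transform $\hat f_t(\xi,\eta)$ vanishes for $t|\xi|+|\eta|>1$.
\end{lemma}

\begin{proof}
The characteristic function of $(Y_t/t,K_t)$ is $e^{\gamma t(h(\zeta)-1)}$, where $\zeta=(\xi,\eta)$ and $h(\zeta)=\int_0^1\hat\mu(\eta+u\xi)\,du$. For every $\zeta$ there is a $u_0\in[0,1]$ such that
\begin{equation}
|\eta+u\xi|\ge c|\zeta|\,|u-u_0|,\qquad 0\le u\le1.
\label{line}
\end{equation}
This is immediate if $|\eta|\ge2|\xi|$. Otherwise take $u_0$ to minimize the left side. It follows that $|h(\zeta)|\le C|\zeta|^{-\alpha}$. Moreover, $h$ is real and even, it has bounded derivatives, and $|h|\le1-c\min(1,|\zeta|^2)$.

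Choose a smooth even cutoff $\vartheta_0$ that equals one near the origin and is supported in $|\xi|+|\eta|\le1$. Define $f_t$ by multiplying the characteristic function by $\vartheta_0$. In the variable $\zeta'=\sqrt t\,\zeta$, on the support of the cutoff, the exponent is at most $-c|\zeta'|^2$. It differs from its quadratic part by a function whose derivatives of every order are $O(t^{-1}(1+|\zeta'|)^4)$. Hence every derivative of the difference between the truncated and the Gaussian characteristic functions is $O(t^{-1}e^{-c|\zeta'|^2})$. After rescaling, $f_t-G_t$ is thus $O(1/t)$ in Schwartz space. This gives (\ref{ft}) and the bound on $\sup|f_t|$.

The Fourier transform of the remainder is $(1-\vartheta_0)e^{-\gamma t}\sum_n(\gamma th)^n/n!$. Fix $N$ with $\alpha(N-d-1)>d$. The terms with $n<N$ represent a measure of norm at most $Ct^Ne^{-\gamma t}$. The sum of the other terms, and its derivatives up to order $d+1$, are bounded by $Ce^{-ct}|h|^{N-d-1}$, because $|h|\le1-c$ on the support of $1-\vartheta_0$. This sum is therefore exponentially small in the Sobolev space $H^{d+1}(\mathbb R^{2d})$. By Plancherel and Cauchy--Schwarz, its inverse transform is exponentially small in $L^1$.
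\end{proof}

Put $\bar P_t=\int dz\,f_t(z)\W_z\U_t$ for $t\ge1$, and $\bar P_t=0$ for $t<1$. Lemma~\ref{clt} has three consequences.
\begin{enumerate}
\item[(a)] $\|P_t-\bar P_t\|_\diamond\le Ce^{-ct}$.
\item[(b)] Compose $\bar P_t$ or $\bar P_t^*$ with $i$ factors $\partial_x$ and $j$ factors $\partial_p$, placed on either side, where $i+j\le2$. The resulting map has norm at most $C(1+t)^{-(3i+j)/2}$. Indeed, up to signs, $\partial_x$ acts on $f_t$ as $\partial_a$, and $\partial_p$ acts as $\partial_b$ or as $\partial_b+t\partial_a$.
\item[(c)] The outputs of $\bar P_t$ and $\bar P_t^*$ have position kernels that vanish for $|x-x'|>1$. Indeed, the Fourier transforms in $b$ of $f_t(a,b)$ and of $f_t(a+tb,b)$ are supported in the unit ball.
\end{enumerate}

We next estimate commutators with a potential that satisfies the assumptions of Theorem~\ref{thm1}. Write $\varphi\circ X$ for the operator with kernel $\varphi(x,x')X(x,x')$. Suppose that $\varphi$ is supported in $|x-x'|\le2$ and that its derivatives up to order $d+1$ are bounded by $CM$. Then
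\begin{equation}
\|\varphi\circ X\|\le CM\|X\|,\qquad \|\varphi\circ X\|_1\le CM\|X\|_1 .
\label{schur}
\end{equation}
To see this, split $\varphi\circ X$ into blocks between unit cubes. Only boundedly many block diagonals are nonzero, and the norm of each diagonal is the supremum of the norms of its blocks. On one block, $\varphi$ agrees with a superposition of plane waves $e^{i(k\cdot x+k'\cdot x')}$ of total weight at most $CM$, by the Sobolev estimate just used. This proves the first bound, and the second follows by duality.

Fix a smooth $\vartheta$ with $0\le\vartheta\le1$ that equals one for $|y|\le3/2$ and vanishes for $|y|\ge2$. Take
\[
\varphi(x,x')=\vartheta(x-x')\int_0^1V\big(x'+\theta(x-x')\big)\,d\theta,
\qquad \varphi_j=(\partial_{x_j}+\partial_{x'_j})\varphi .
\]
On kernels, $\partial_{p_j}$ is multiplication by $-i(x_j-x'_j)$, so it commutes with $\partial_x$ and with $\varphi\,\circ$. For $X$ as in (c), Taylor's formula and (\ref{schur}) give
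\begin{align}
i[V,X]&=-\sum_j\varphi_j\circ\partial_{p_j}X
=\sum_j\partial_{p_j}\big[\varphi\circ\partial_{x_j}X-\partial_{x_j}(\varphi\circ X)\big],\label{comm1}\\
i[V,X]&=-\sum_j(\partial_{p_j}X)\,\partial_jV+O\big(M\|\partial_p^2X\|\big).\label{comm2}
\end{align}
The first equality in (\ref{comm1}), together with (a) and (b), shows that every state $\rho$ satisfies
\begin{equation}
\|[V,P_v\rho]\|_1\le CMv^{-1/2},\qquad v\ge1.
\label{freecomm}
\end{equation}

\begin{lemma}\label{vertex}
Let $\|A\|\le1$, $v\ge1$ and $A_v=\bar P_v^*A$. For all $r\ge0$,
\begin{equation}
\|P_r^*[V,A_v]\|\le CM(r+v)^{-1/2}\big[(1+r)^{-3/2}+v^{-3/2}\big].
\label{vertex1}
\end{equation}
For $0\le r\le v$,
\begin{equation}
\Big\|P_r^*\,i[V,A_v]+\sum_j(\partial_{p_j}A_{v+r})\,P_r^*(\partial_jV)\Big\|
\le CM\,\frac{(1+r)^{1/2}}{v}.
\label{vertex2}
\end{equation}
\end{lemma}

\begin{proof}
The part $P_r^*-\bar P_r^*$ contributes at most $CMe^{-cr}v^{-1/2}$ to (\ref{vertex1}). For $\bar P_r^*$ we use the last expression in (\ref{comm1}) and property (b). The derivative $\partial_x$ yields $v^{-3/2}$ in its first term and $(1+r)^{-3/2}$ in its second. We let $\partial_p$ act on $A_v$ if $v\ge r$ and on $\bar P_r^*$ otherwise, which yields $\max(r,v)^{-1/2}$.

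For (\ref{vertex2}), apply (\ref{comm2}), with an error $CM/v$. With $X=\partial_{p_j}A_v$ we have
\[
P_r^*(X\,\partial_jV)=\E\big[U_r^*(\W_{Z_r}^*X)U_r\cdot U_r^*\,\partial_jV(x+Y_r)\,U_r\big].
\]
Replacing $\W_{Z_r}^*X$ by $X$ costs at most
\[
CM\big(v^{-2}\,\E|Y_r|+v^{-1}\,\E|K_r|\big)\le CMr^{1/2}/v .
\]
It leaves the product $(U_r^*XU_r)\,P_r^*(\partial_jV)$. Finally, put $D_v=\partial_{b_j}+v\partial_{a_j}$. Then $X=-U_v^*\big(\int dz\,(D_vf_v)(z)\,\W_z^*A\big)U_v$, and hence
\[
\|U_r^*XU_r-\partial_{p_j}A_{v+r}\|\le\|D_vf_v-D_{v+r}f_{v+r}\|_{L^1}\le C(1+r)v^{-3/2}.
\]
The last step uses (\ref{ft}) and the scaling relation $\|\partial_v(D_vG_v)\|_{L^1}=Cv^{-3/2}$. Since $r\le v$, this proves (\ref{vertex2}).
\end{proof}

Equation (\ref{vertex2}) leads us to the corrector
\begin{equation}
\chi_{u,j}=\int_0^\ell P_r^*(\partial_jV_{u+r})\,dr .
\label{chi}
\end{equation}
Up to a sign, it is the mean impulse that the potential would exert along the free noisy motion from time $u$ to time $u+\ell$. It is not small in norm. However, its square has a small expectation in any state that has been spread by the noise.

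\begin{lemma}\label{square}
Uniformly in $u$ and $\ell$, and for all $v\ge0$,
\begin{equation}
\|\chi_{u,j}\|\le CM,\qquad
\|P_v^*(\chi_{u,j}^2)\|\le CM^2\,\frac{\ln(2+v)}{(1+v)^{1/2}} .
\end{equation}
\end{lemma}

\begin{proof}
The integrand in (\ref{chi}) is $(\partial_j\tilde V_r)(x+rp)$, where $\tilde V_r(x)=\E\,V(x+Y_r,u+r)$. Clearly $|\tilde V_r|\le M$, and Lemma~\ref{clt} gives $|\nabla\tilde V_r|\le CM(1+r)^{-3/2}$. This proves the first bound, and also the second when $v\le1$.

For $v\ge1$, write $\chi_{u,j}^2$ as an integral over pairs $(r,r')$. The pairs with $\max(r,r')>v$ contribute at most $CM^2v^{-1/2}$, and so do the pairs with $|r-r'|\le v^{-1/2}$. For the others we may replace $P_v^*$ by $\bar P_v^*$, at a total cost $CM^2e^{-cv}$. It remains to estimate
\[
\int da\,db\,f_v(a,b)\,(\partial_j\tilde V_r)(x+rp+a+rb)\,
(\partial_j\tilde V_{r'})(x+r'p+a+r'b).
\]
The vector field $\partial_{b_j}-r'\partial_{a_j}$ annihilates the last factor. Applied to $\tilde V_r(x+rp+a+rb)$, it gives $r-r'$ times the preceding factor. We integrate by parts, which leaves the order of the two operators unchanged. Since $r'\le v$, we have $\|(\partial_{b_j}-r'\partial_{a_j})f_v\|_{L^1}\le Cv^{-1/2}$. The expression is therefore bounded by
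\[
CM^2v^{-1/2}\,|r-r'|^{-1}(1+r')^{-3/2}.
\]
Integration over $v^{-1/2}\le|r-r'|\le v$ and over $r'$ completes the proof.
\end{proof}

\section{Entropy growth in a potential}
\label{sec:entropy}

We now return to the full evolution, under the assumptions of Theorem~\ref{thm1}. We may assume that $t$ is large and that $M\le t$, since the theorem is trivial otherwise. The first step is a reduction to initial states that occupy a phase-space region of polynomial size.

\begin{lemma}\label{reduce}
There is a constant $\kappa$, depending only on $d$ and $\alpha$, for which it suffices to prove Theorem~\ref{thm1} for pure initial states with $\langle|x|^2+|p|^2\rangle\le t^\kappa$.
\end{lemma}

\begin{proof}
We first show that a very small initial displacement is immaterial. Precisely, for some $\kappa_0=\kappa_0(d,\alpha)$,
\begin{equation}
\|\Phi_t^V\W_z-\Phi_t^V\|_\diamond\le C\big(t^{-1}+t^{\kappa_0}|z|\big).
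\label{tiny}
\end{equation}
In (\ref{unravel}), the displacement $z=(a,b)$ adds $a+sb$ to $Y_s$ and $(a+tb,b)$ to $Z_t$.

Fix $N$ with $\alpha N>2d+1$. Except with probability $Ce^{-ct}$, at least $N$ kicks occur in the first third of $[0,t]$, and at least $N$ in the last third. Condition on the kick times, select $N$ kicks from each of these two intervals, and condition on all the other kicks. Let $\{\phi_l\}$ be a smooth partition of unity on the scale $\delta=t^{-4}$. Give each selected kick $q$ the label $l$ with probability $\phi_l(q)$.

The labels determine the path $Y$ to within $Ct\delta$. In both channels in (\ref{tiny}) we can therefore replace the unitary evolution by a common one that depends only on the labels. By Duhamel's formula the error is at most $CMt^2(\delta+|z|)$. It remains to compare, in total variation, the joint law of the labels and $(Y_t/t,K_t)$ with its translate by a vector of length at most $C|z|$.

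For fixed labels, the contribution of the selected kicks is described by a measure with support in a set of bounded diameter. Its Fourier transform is $\prod_i\widehat{\phi_{l_i}\mu}(\eta+u_i\xi)$, where $u_i=1-t_i/t$. Convolving (\ref{decay}) with $\hat\phi_l$ gives $|\widehat{\phi_l\mu}(y)|\le C\delta^{-\alpha}(1+|y|)^{-\alpha}$. By (\ref{line}), $|\eta+u_i\xi|\ge c|\zeta|$ for all kicks in one of the two groups. The product is thus at most $C\delta^{-\alpha N}(1+|\zeta|)^{-\alpha N}$, so the measure has a density with Lipschitz constant $C\delta^{-\alpha N}$. There are at most $C\delta^{-2dN}$ choices of labels. The total variation distance is therefore at most $C\delta^{-(2d+\alpha)N}|z|$, which proves (\ref{tiny}).

Now let $\epsilon=t^{-\kappa_0-1}$, and apply to the initial state $\rho$ a Gaussian random displacement with variance $\epsilon^2$ in each coordinate. By (\ref{tiny}), this changes $\Phi_t^V\rho$ and $P_t\rho$ by at most $C/t$. Put $g_\epsilon(y)=(2\epsilon^2/\pi)^{d/4}e^{-\epsilon^2|y|^2}$. The random displacement coincides with the channel
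\[
\rho\mapsto\int da\,db\;g_\epsilon(p-b)\,g_\epsilon(x-a)\,\rho\;g_\epsilon(x-a)\,g_\epsilon(p-b),
\]
as one checks separately in the position and momentum representations. This channel writes the displaced state as a mixture of pure states, indexed by $(a,b)$. The mean of $\langle|x-a|^2+|p-b|^2\rangle$ over the mixture is $d/(2\epsilon^2)+d\epsilon^2$. The components for which this moment exceeds $t\epsilon^{-2}$ thus have total weight at most $C/t$.

Each remaining component can be centered at the origin by a Galilean transformation. This replaces $V$ by $V(x+a+sb,s)$, which obeys the same bounds. The lemma follows with $\kappa=2\kappa_0+3$.
\end{proof}

For such an initial state, define $J(u)\ge0$ by
\begin{equation}
J(u)^2=\gamma\int\mu(dq)\,\big\|[e^{iq\cdot x},\sqrt{\rho_u}]\big\|_2^2 .
\end{equation}

\begin{lemma}\label{entropy}
We have $\int_0^tJ(u)^2du\le C\ln t$. Moreover, for every bounded self-adjoint $B$,
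\begin{equation}
|\Tr\rho_u[V_u,B]|\le CMJ(u)\,\|B\sqrt{\rho_u}\|_2 .
\label{key}
\end{equation}
\end{lemma}

\begin{proof}
Along a quantum trajectory, Heisenberg's equations give
\[
\|p\psi_s\|\le\|p\psi_0\|+CMs+\sum_{t_i\le s}|q_i|,\qquad
\|x\psi_s\|\le\|x\psi_0\|+\int_0^s\|p\psi_r\|\,dr .
\]
Thus $\langle|x|^2+|p|^2\rangle$ at time $t$ is bounded by a fixed power of $t$. The Gibbs state of the harmonic oscillator maximizes the von Neumann entropy $S$ at a given value of this moment. Hence the atom has entropy at most $C\ln t$, both at time $0$ and at time $t$. The entropy of the reference is constant, and it equals the initial entropy of the atom. By subadditivity, $S(\rho_t)\le C\ln t$.

Let $\lambda_i$ and $|i\rangle$ be the eigenvalues and a complete set of eigenvectors of $\rho_u$. The rates $\gamma_{ij}=\gamma\int\mu(dq)|\langle i|e^{iq\cdot x}|j\rangle|^2$ are symmetric, and
\[
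J^2=\sum_{ij}\gamma_{ij}\big(\sqrt{\lambda_i}-\sqrt{\lambda_j}\big)^2 .
\]
For $\delta>0$ put $S_\delta(\lambda)=-\int_0^\lambda\ln(y+\delta)\,dy$. In the interaction picture of the full Hamiltonian, $\rho_u$ is continuously differentiable in trace norm. Approximating $S_\delta$ by polynomials in $C^1[0,1]$, we obtain
\[
\frac{d}{du}\Tr S_\delta(\rho_u)
=\frac12\sum_{ij}\gamma_{ij}(\lambda_i-\lambda_j)\ln\frac{\lambda_i+\delta}{\lambda_j+\delta}.
\]
Integrate over $u$ and let $\delta\downarrow0$, using monotone convergence. The inequality $(\lambda-\lambda')\ln(\lambda/\lambda')\ge4(\sqrt\lambda-\sqrt{\lambda'})^2$ then gives $2\int_0^tJ^2du\le S(\rho_t)$.

In the position representation,
\[
J^2=2\gamma\int dx\,dx'\,[1-\hat\mu(x-x')]\,|\sqrt{\rho_u}(x,x')|^2 .
\]
Since $|V(x)-V(x')|\le CM\min(1,|x-x'|)$, Eq.~(\ref{coercive}) implies $\|[V_u,\sqrt{\rho_u}]\|_2\le CMJ(u)$. Now (\ref{key}) follows from $[\rho,V]=\sqrt\rho\,[\sqrt\rho,V]+[\sqrt\rho,V]\sqrt\rho$ and the Cauchy--Schwarz inequality.
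\end{proof}

\section{Dissipative evolution in a bounded potential}
\label{sec:bounded}

We can now prove Theorem~\ref{thm1}. Take an initial state as in Lemma~\ref{reduce}, put $e(s)=\|\rho_s-P_s\rho_0\|_1$, and choose the time scales
\[
T=t^{4/9},\qquad \tau=T^{1/2},\qquad \ell=T^{1/4}.
\]
Lemma~\ref{entropy} controls $J$ only on average. We therefore estimate the average of $e(s)$ over $t-T\le s\le t$ first, and pass to $s=t$ at the end.

For a self-adjoint $A$ with $\|A\|\le1$, Duhamel's formula reads
\begin{equation}
\Tr A(\rho_s-P_s\rho_0)=\int_0^s\Tr\rho_u\,i[V_u,P_{s-u}^*A]\,du .
\label{duhamel}
\end{equation}
By (\ref{key}), the times $u\ge s-\ell$ contribute at most $CM\int_{s-\ell}^sJ\,du$. At earlier times we replace $P^*_{s-u}A$ by $A_{s-u}$, at a cost $CMe^{-c\ell}$. We then apply (\ref{duhamel}) once more, this time to $\rho_u$, and exchange the two time integrals. The result is
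\begin{equation}
\Tr\rho_0B_0+\int_0^{s-\ell}\Tr\rho_u\,i[V_u,B_u]\,du ,
\end{equation}
where
\[
B_u=\int_0^{w-\ell}P_r^*\,i[V_{u+r},A_{w-r}]\,dr,\qquad w=s-u .
\]
The operator $B_u$ is self-adjoint, and (\ref{vertex1}) gives $\|B_u\|\le CMw^{-1/2}$. If $w\ge2\ell$, we use (\ref{vertex1}) for $r\ge\ell$ and (\ref{vertex2}) for $r\le\ell$. This gives
\begin{equation}
\Big\|B_u+\sum_j(\partial_{p_j}A_w)\chi_{u,j}\Big\|
\le CM\Big[\frac1{\sqrt{\ell w}}+\frac{\ell^{3/2}}{w}\Big].
\label{Bu}
\end{equation}
The same bound holds for $\ell\le w\le2\ell$, because both operators on the left are then $O(Mw^{-1/2})$.

Put $\Gamma(u)=\sum_j\|\chi_{u,j}\sqrt{\rho_u}\|_2$, which depends neither on $A$ nor on $s$. Equations (\ref{key}) and (\ref{Bu}) yield
\begin{equation}
e(s)\le CMt^{-1/2}+CM\int_{s-\ell}^sJ\,du
+CM\int_0^{s-\ell}J(u)\Big[\frac{\Gamma(u)+M\ell^{-1/2}}{\sqrt{s-u}}+\frac{M\ell^{3/2}}{s-u}\Big]du .
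\end{equation}

We now average over $s\in[t-T,t]$. Let $g(u)=(T+t-u)^{-1}$, so that $\int_0^tg\,du\le C\ln t$ and $\int_0^tg^2du\le1/T$. The averages of $(s-u)^{-1/2}$ and $(s-u)^{-1}$, restricted to $s-u\ge\ell$, are at most $C\sqrt{g(u)}$ and $Cg(u)\ln t$, respectively. The Cauchy--Schwarz inequality and Lemma~\ref{entropy} bound the average of $e(s)$ by
\begin{equation}
CMt^{-1/2}+CM\sqrt{\ln t}\,\Big[\frac{\ell}{\sqrt T}+\Big(\int_0^tg\,\Gamma^2du\Big)^{1/2}
+M\sqrt{\frac{\ln t}{\ell}}+\frac{M\ell^{3/2}\ln t}{\sqrt T}\Big].
\label{average}
\end{equation}

It remains to show that $\Gamma$ is small on average. We always have $\Gamma\le CM$. For $u\ge\tau$, apply Duhamel's formula on $[u-\tau,u]$ to the observable $\chi_{u,j}^2$. Lemma~\ref{square} and Eq.~(\ref{key}) give
\begin{equation}
\Gamma(u)^2\le CM^2\ln t\,\Big[\tau^{-1/2}+M\int_0^\tau v^{-1/2}J(u-v)\,dv\Big].
\end{equation}
By Young's inequality, the last integral has norm at most $C\sqrt{\tau\ln t}$ in $L^2([\tau,t],du)$. Therefore
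\begin{equation}
\int_0^tg\,\Gamma^2du\le CM^2\Big[\frac\tau t+\frac{(\ln t)^2}{\sqrt\tau}
+M\sqrt{\frac\tau T}\,(\ln t)^{3/2}\Big]\le CM^3T^{-1/4}(\ln t)^2 .
\end{equation}
Inserting this into (\ref{average}), we find a time $s\in[t-T,t]$ at which
\[
e(s)\le CM^{5/2}T^{-1/8}(\ln t)^{3/2}.
\]

Finally, let $\Phi^V_{t,u}$ be the evolution from time $u$ to time $t$. Then
\[
\rho_t-P_t\rho_0=\Phi^V_{t,s}(\rho_s-P_s\rho_0)-i\int_s^t\Phi^V_{t,u}[V_u,P_u\rho_0]\,du .
\]
Contractivity and (\ref{freecomm}) give $e(t)\le e(s)+CMTt^{-1/2}$. Since $T^{-1/8}=Tt^{-1/2}=t^{-1/18}$, Theorem~\ref{thm1} is proved. \hfill$\square$

\section{Long-time expansion in disorder}
\label{sec:disorder}

Theorem~\ref{thm2} requires two further arguments. The potential may be unbounded, so we need to control the motion far from the origin. In addition, convergence in trace norm does not by itself determine $\PR$, because a small localized fraction of the atoms could dominate $\int n_t^2\,dx$.

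Define the random constant
\[
L=1+\sup_x\,(1+|x|)^{-1/6000}\max_{|\beta|\le d+3}|\partial^\beta V(x)| .
\]
To estimate a high power of $L$, bound the supremum by a sum over unit cubes. Equation (\ref{disorder}) then shows that all moments of $L$ are finite. In particular, $H=p^2/2+V$ is almost surely essentially self-adjoint on $C_c^\infty$, because $V$ grows sublinearly.

\begin{lemma}\label{moments}
For all $t\ge0$, we have $\langle|p|^4\rangle^{1/2}\le C(L^2+t)$ and $\langle|x|^4\rangle^{1/2}\le C(L^2+t)^3$.
\end{lemma}

\begin{proof}
It is enough to treat the truncated potentials $V^R=V\vartheta(x/R)$, uniformly in $R\ge1$. Their propagators converge strongly as $R\to\infty$, and the moments are lower semicontinuous. For $V^R$ the Dyson series preserves the domain of $|x|^2+|p|^2$, which justifies the following calculation.

Put $Q^2=1+\sum_j\langle x_j^4\rangle$ and $F^2=L^4+\langle H^2\rangle+Q^{2/3}$. Then $\langle V^2\rangle^{1/2}\le CLQ^{1/6}\le CF$, and hence $\langle|p|^4\rangle^{1/2}\le CF$. A kick changes $H$ into $H+q\cdot p+|q|^2/2$. By the symmetry of $\mu$,
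\[
\frac{d}{dt}\langle H^2\rangle=\gamma\int\mu(dq)\,\big\langle(q\cdot p)^2+|q|^2H+|q|^4/4\big\rangle\le CF .
\]
The kicks do not change functions of $x$, and $dx_j^2/dt=x_jp_j+p_jx_j$. We also have
\[
\langle(x_jp_j+p_jx_j)^2\rangle=4\operatorname{Re}\langle x_j^2p_j^2\rangle+3\le CQF .
\]
It follows that $\dot Q\le C\sqrt{QF}$, and so $d(Q^{2/3})/dt\le CQ^{1/6}F^{1/2}\le CF$. Therefore $\dot F\le C$. Since $F(0)\le CL^2$ and $Q\le F^3$, the lemma follows.
\end{proof}

Suppose now that $L\le t^{1/1000}$, which holds almost surely for all large $t$. Let $\rho^R_t$ be the solution in the potential $V^R$ with $R=t^6$. Duhamel's formula and Lemma~\ref{moments} give
\begin{equation}
\|\rho_t-\rho^R_t\|_1\le2\int_0^t\|(V-V^R)\sqrt{\rho_s}\|_2\,ds
\le CLR^{-2+1/6000}\,t^4\le Ct^{-7}.
\label{trunc}
\end{equation}
Theorem~\ref{thm1} applies to $V^R$ with $M\le Ct^{1/500}$. Since $1/18-1/200>1/20$, we obtain
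\begin{equation}
\|\rho_t-P_t\rho_0\|_1\le Ct^{-1/20}.
\label{tracedis}
\end{equation}

To exclude a localized fraction, we use the fact that Theorem~\ref{thm1} is uniform in the initial state and can therefore be iterated. Let $N=40d$, $\Phi=\Phi^{V^R}_{t/N}$, $\bar P=\bar P_{t/N}$ and $\mathcal E=\Phi-\bar P$. Then $\|\mathcal E\|_\diamond\le Ct^{-1/20}$, and
\begin{equation}
\Phi^N=\sum_{l=0}^{N-1}\Phi^{N-1-l}\,\bar P\,\mathcal E^l+\mathcal E^N .
\end{equation}
For unit vectors $\phi$ and $\psi$ we have $\int da\,db\,|\langle\phi|e^{i(b\cdot x-a\cdot p)}|\psi\rangle|^2=(2\pi)^d$. Together with Lemma~\ref{clt}, this gives $\|\bar PX\|\le Ct^{-2d}\|X\|_1$. The map $\Phi$ is a contraction in operator norm, and $\|\mathcal E^N\rho_0\|_1\le Ct^{-2d}$. Using (\ref{trunc}) and $d\le3$, we conclude that
\begin{equation}
\|\rho_t\|\le Ct^{-2d}.
\label{opnorm}
\end{equation}

We convert this into a bound on the density by the Lieb--Thirring inequality
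\begin{equation}
\int n^{1+4/d}\,dx\le C\|\rho\|^{4/d}\,\Tr|p|^4\rho .
\label{LT}
\end{equation}
We recall Rumin's proof \cite{Rumin}. Let $n_E$ be the density of $\Pi_E\rho\,\Pi_E$, where $\Pi_E$ projects onto $|p|^4>E$. The complementary projection of $\rho$ has density at most $C\|\rho\|E^{d/4}$. The triangle inequality gives $\sqrt{n_E}\ge\sqrt n-(C\|\rho\|E^{d/4})^{1/2}$. Inserting this into $\Tr|p|^4\rho=\int_0^\infty dE\int n_E\,dx$ yields (\ref{LT}).

Consider the rescaled density $\tilde n_t(x)=t^{3d/2}n_t(t^{3/2}x)$, and let $n_G$ be the centered Gaussian density with covariance $\Sigma/3$. Equations (\ref{opnorm}) and (\ref{LT}), with Lemma~\ref{moments}, show that
\begin{equation}
\int\tilde n_t^{1+4/d}\,dx\le C,\qquad \int|x|^4\,\tilde n_t\,dx\le C .
\label{uniform}
\end{equation}
The density of $P_t\rho_0$ is the law of $Y_t$ convolved with the distribution of $x+tp$ in the state $\rho_0$. The latter has first absolute moment $O(t)$. By Lemma~\ref{clt}, the rescaled free density is thus within $Ct^{-1/2}$ of $n_G$ in $L^1$. Equation (\ref{tracedis}) then gives $\|\tilde n_t-n_G\|_{L^1}\le Ct^{-1/20}$. Interpolating with (\ref{uniform}) by H\"older's inequality, we find
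\begin{equation}
\|\tilde n_t-n_G\|_{L^2}\le Ct^{-(4-d)/160},\qquad
\int(1+|x|^2)\,|\tilde n_t-n_G|\,dx\le Ct^{-1/40}.
\label{final}
\end{equation}
Since $\int n_G^2\,dx=(4\pi/3)^{-d/2}(\det\Sigma)^{-1/2}$, this proves (\ref{prlaw}) and (\ref{rmslaw}) almost surely.

The constants in (\ref{final}) do not depend on the realization, provided that $L\le t^{1/1000}$. The complementary event has probability $O(t^{-j})$ for every $j$. On that event we use the general bounds
\[
\PR\le C\langle|x|^2\rangle^{d/2},\qquad \int n_t^2\,dx\le C\big(1+\langle|p|^4\rangle\big).
\]
The first holds because half of the mass lies in a ball of radius $(2\langle|x|^2\rangle)^{1/2}$, and the second follows from (\ref{LT}). By Lemma~\ref{moments}, both right sides are polynomially bounded in $L$ and $t$. As all moments of $L$ are finite, this event contributes negligibly to the averages of $\PR$, of $(\Delta x)^2$ and of the left sides of (\ref{final}). The statements about disorder averages follow, and Theorem~\ref{thm2} is proved. \hfill$\square$

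\section{Conclusion}

We have shown that photon recoil at any nonzero rate eventually removes all dependence of the atomic state on a smooth disordered potential. In a waveguide the participation ratio obeys Eq.~(\ref{physical}). This law has the square-root dependence on the heating rate that was observed in Ref.~\cite{NKHS}, but its time exponent is $3/2$. Likewise, the superballistic expansion found there at strong scattering is the ultimate behavior at every scattering rate. There is no conflict with the simulations, which cover a finite window of time. In the weak-scattering example for which they quote the energy, it only doubles.

Because Theorem~\ref{thm1} allows arbitrary time dependence, no prescribed modulation of a bounded smooth potential can restore localization. The theorem also covers mean-field interactions. If $V_0$ and $w$ have bounded derivatives up to order $d+3$, it can be applied to the potential $V_0+w*n_t$ generated by any solution of the Hartree version of Eq.~(\ref{master}). That solution therefore approaches $P_t\rho_0$ in trace norm. These statements concern the state averaged over the photon record, and they do not address feedback based on detected photons.

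We do not claim that the exponent $1/18$ is optimal. It cannot be raised above $1/2$: a potential that acts only for $t\le1$ and shifts the mean of $p_1$ changes $\langle e^{ip_1/\sqrt t}\rangle$ by an amount of order $t^{-1/2}$. Finding the sharp exponent remains open. So does determining the time at which Eq.~(\ref{physical}) sets in when the scattering rate is small, which is the quantity most relevant to experiments.

\end{document}
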